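# Permanent phase separation of correlated few fermions in a double-well with unbroken spin symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two oppositely polarized clouds of repulsively interacting spin-1/2 fermions in a one-dimensional double-well. Their separation has been reported to be at best metastable unless the SU(2) spin symmetry is broken. We prove that it can be permanent. For a strong thin barrier and any particle number $N=2n\ge4$, the exchange coupling of the two clouds, with all bands included, vanishes at $n-1$ or more finite repulsions. Four fermions in a harmonic trap with a suitable Gaussian barrier consequently never mix. For every even $N\ge4$ we further construct a spin-independent double-well in which the separated state is arbitrarily close to an exact eigenstate at finite repulsion.

## I. Introduction

The Stoner picture ties itinerant ferromagnetism to the spatial separation of the spin components [1]. Cold-atom experiments test this link by preparing two polarized domains and monitoring their decay [2]. In one dimension the same protocol can be studied for few particles. Exact diagonalization shows that repulsion delays the mixing, apart from resonances that accelerate it [3]. Near the impenetrable limit the mixing is governed by spin exchange [4], which stops at infinite coupling.

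The work closest to ours is that of Koutentakis, Mistakidis and Schmelcher [5]. They simulated four and six fermions in a double-well and interpreted the results with a tight-binding model. In that model Hund exchange keeps each well ferromagnetic, while an antiferromagnetic Anderson exchange $\propto1/g$ mixes the two domains. They concluded that SU(2) symmetry allows only metastable separation, and that a magnetic field gradient makes it stable.

Related effects are known in other systems. Superexchange can be reversed by a bias [6]. It can also pass through zero because of excited orbitals, in quantum dots [7] and in two-orbital atomic gases [8]. One zero of an exchange constant does not freeze two large spins, however, since higher-order couplings remain. Permanent domains have recently been found in XX spin ladders, where they rely on a chiral symmetry and SU(2) invariance is absent [9].

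Here we show that SU(2) symmetry does not prevent permanent separation at finite repulsion. We obtain the exchange between the domains nonperturbatively in the interaction (Theorem 1). We then show that the Hamiltonian of Ref. [5] itself has parameters for which the components never mix (Theorem 2). Finally, we achieve complete stabilization for every even $N\ge4$ (Theorem 3). All three results concern the continuum Hamiltonian, and no numerical input is used.

Section II introduces the system. Section III treats mirror-symmetric double-wells, and Section IV constructs the completely stable domains. We conclude in Section V. Appendices A and B prove Theorems 1 and 2, and Appendix C completes the proof of Theorem 3.

## II. System and observables

### A. Hamiltonian and Symmetries

For $N=2n\ge4$ fermions and $\hbar=m=1$,

$$H=\sum_{i=1}^N\Big[-\tfrac12\partial_i^2+V(x_i)\Big]+g\sum_{i<j}\delta(x_i-x_j),\qquad 0<g<\infty. \tag{1}$$

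The potential is confining and spin independent, with a barrier at $x=0$. The total spin $S$ and its projection $S^z$ are conserved.

### B. Initial State and Ferromagnetic Manifold

The initial state $\Psi(0)$ has $n$ spin-↑ fermions in the lowest $n$ orbitals of the left well and $n$ spin-↓ fermions in those of the right well. For symmetric wells these are the Wannier orbitals, as in Ref. [5]. For the asymmetric wells of Section IV they are the orbitals obtained by closing the central barrier.

Let $\mathcal F$ be the space in which these $2n$ orbitals are singly occupied and each well has the maximal spin $n/2$. It contains one multiplet for each $S=0,\dots,n$. Denoting the $S^z=0$ members by $\Phi_S$, the Clebsch–Gordan expansion reads

$$\Psi(0)=\sum_{S=0}^n a_S\Phi_S,\qquad a_S^2=\frac{(2S+1)\,n!^2}{(n-S)!\,(n+S+1)!}. \tag{2}$$

### C. Magnetization Imbalance

The separation is measured by $M(t)=\langle S_L^z-S_R^z\rangle/n$, where $\mathbf S_L$ and $\mathbf S_R$ are the spins contained in $x<0$ and $x>0$. This is the observable of Ref. [5]. It equals 1 for perfect separation.

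At $S^z=0$, the Wigner–Eckart theorem lets $S_L^z-S_R^z$ connect $S$ only to $S\pm1$. Hence **the time average of $M$ vanishes unless two levels of adjacent total spin coincide exactly**. This is the valid general form of the conclusion of Ref. [5]. We will show that the exception occurs.

For two spins $n/2$,

$$\langle\Phi_{S-1}|S^z_L-S_R^z|\Phi_S\rangle=S\sqrt{\frac{(n+1)^2-S^2}{4S^2-1}}.$$

Suppose that, as the barrier becomes opaque, $H$ has eigenvectors $\Psi_S$ of energies $E_S$ with $\|\Psi_S-\Phi_S\|\to0$. Equation (2) then gives

$$M(t)=\sum_{S=1}^n c_S\cos[(E_S-E_{S-1})t]+o(1),\qquad c_S=\frac{2S}{n}\,\frac{\binom{2n}{n+S}}{\binom{2n}{n}}. \tag{3}$$

The error is uniform for all $t$, because the $E_S$ are exact energies. For $N=4$ the weights are $c_1=2/3$ and $c_2=1/3$.

## III. Eigenspectrum and dynamics in symmetric double-wells

### A. Exchange at Arbitrary Repulsion

Take $V=V_{\rm tr}(x)+\delta(x)/\varepsilon$, with $V_{\rm tr}$ smooth, even and tending to $+\infty$. At $\varepsilon=0$ the wells decouple. Their single-particle levels are $e_0<e_1<\cdots$, and all states of $\mathcal F$ have the energy $\mathcal E=2\sum_{b<n}e_b$. Let $\mathcal R$ be the set of $g>0$ at which the decoupled system has a further eigenstate of energy $\mathcal E$.

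Let $E_{\rm imp}(g)$ be the ground-state energy of $n$ spin-↑ fermions and one spin-↓ fermion in a single well. It increases strictly from $\mathcal E/2+e_0$ at $g=0$ to $\mathcal E/2+e_n$ as $g\to\infty$. Thus

$$E_{\rm imp}(g_b)=\mathcal E/2+e_b,\qquad b=1,\dots,n-1,$$

defines couplings $0<g_1<\dots<g_{n-1}$.

**Theorem 1.** *The set $\mathcal R$ is finite, and there is a meromorphic function $J(g)$ with the following properties.*

*(a) For $g\notin\mathcal R$ and $\varepsilon\to0$, Eq. (3) holds with*

$$E_S-E_{S-1}=\varepsilon^2S\,J(g)+o(\varepsilon^2). \tag{4}$$

*(b) The poles of $J$ on $[0,\infty)$ are simple and include $0,g_1,\dots,g_{n-1}$. Between consecutive poles $J$ decreases strictly from $+\infty$ to $-\infty$. In particular, $J$ has at least $n-1$ positive zeros.*

*(c) Let $g_*\notin\mathcal R$ be a zero of $J$, and fix $1\le S\le n$. For small $\varepsilon$ there is a coupling $g(\varepsilon)\to g_*$ at which $E_S=E_{S-1}$ exactly. There the time average of $M$ is at least $c_S-o(1)$.*

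The proof is given in Appendix A. Equation (4) describes a coupling $\varepsilon^2J\,\mathbf S_L\cdot\mathbf S_R$ of two large spins. The Anderson exchange of Ref. [5] corresponds to the pole at $g=0$. The other poles arise because a tunneling fermion can enter a band below the one it left. Such a virtual state lies below $\mathcal E$ until the repulsion lifts it through resonance. It therefore contributes ferromagnetically, and it cancels the Anderson term before the resonance is reached.

### B. Four Fermions that Never Mix

We now take the potential of Ref. [5],

$$V(x)=\tfrac12x^2+V_0e^{-x^2/2w^2},\qquad 1/\varepsilon=\sqrt{2\pi}\,V_0w. \tag{5}$$

**Theorem 2.** *Let $N=4$ and $\delta>0$. For every sufficiently small $\varepsilon$, and then every sufficiently small $w$, there is a finite $g>0$ such that*

$$M(t)\ge\tfrac13-\delta\quad\text{for all }t.$$

*The time average of $M$ is at least $\tfrac23-\delta$. The coupling can be taken arbitrarily close to the unique zero of $J$ in $(0,g_1)$.*

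Appendix B establishes the exact crossing $E_0=E_1$, with no nonresonance assumption. Equation (3) then becomes

$$M(t)=\tfrac23+\tfrac13\cos[(E_2-E_1)t]+o(1),$$

which gives both bounds.

For $V_0=8$ and $w=0.5$, Ref. [5] reports mixing times of about 500, about 2000 and more than 4000 at $g=1$, $2$ and $2.5$. A resonance follows near $g=3.5$. An exchange $\propto1/g$ would give only linear growth, whereas the approach to a zero of $J$ gives faster growth. This is only a consistency check, since Theorem 2 makes no claim about those particular parameters.

## IV. Complete stabilization and the resonant tight-binding model

To keep $M$ near 1, all $n+1$ energies $E_S$ must coincide.

**Theorem 3.** *For every $n\ge2$ and $\delta>0$ there are a spin-independent potential $V$ and a finite $g>0$ such that $\Psi(0)$ lies within distance $\delta$ of an exact eigenvector of $H$, and*

$$M(t)\ge1-\delta\quad\text{for all }t.$$

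The potential consists of two wells of different depth. Each is corrugated by barriers much weaker than the central one. We first solve the problem on a lattice, in a way that survives small perturbations, and then pass to the continuum.

### A. The Resonant Model

Consider an open chain with sites ordered as

$$n+1,\;n,\dots,1\;\big|\;1',\dots,n'.$$

We call the left sites $1,\dots,n$ the core. Initially the core and the right sites are singly occupied, and site $n+1$ is empty. Let

$$H_{\rm lat}=T+U\mathcal N,\qquad \mathcal N=N_d+N_R+N_{n+1}. \tag{6}$$

Here $N_d$ counts doubly occupied sites (doublons), while $N_R$ and $N_{n+1}$ count the fermions in the right well and on site $n+1$. The one-body operator $T$ contains site energies and nonzero nearest-neighbor hoppings, with amplitude $\tau$ on the central bond. Thus Eq. (6) is a Hubbard chain whose potential steps equal $U$. Resonances of this kind are familiar from tilted lattices [10].

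The core contains at least $n-N_R-N_{n+1}$ doublons, so $\mathcal N\ge n$. The states with $\mathcal N=n$ have $k$ holes on the right and $k$ excess fermions on the left, where $0\le k\le n$. An excess fermion is either part of a core doublon or alone on site $n+1$.

Let $P$ project onto these states, and let $T_{\rm res}$ be $PTP$ minus the energy of the $k=0$ states. Following Ref. [11], we label a state by its charge configuration and the ordered sequence of its unpaired spins. Then $T_{\rm res}$ contains three hopping processes and their reverses.

1. A doublon or hole moves to a neighboring singly occupied site. The amplitude is spin independent and the spin sequence is unchanged.
2. A singlet on $(1,1')$ becomes a doublon–hole pair, with amplitude $\sqrt2\tau$. A triplet cannot do so.
3. A doublon on site $n$ becomes a singlet on $(n+1,n)$, provided site $n+1$ is empty.

Call a state *regular* if site $n+1$ is empty or the two leftmost spins form a singlet. The regular states span an invariant subspace. In it, the singlet created by process 3 is a spectator, and we drop it from the sequence. This leaves $n-k$ spins on each side.

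The excess fermions and the holes now move as spinless fermions on two chains. Their one-body matrices are Jacobi matrices, that is, real, symmetric and tridiagonal with nonzero off-diagonal entries. We denote them by $D$, of size $n+1$, and $K$, of size $n$. Any pair $D,K$ can be realized by a choice of $T$.

Decompose the initial space of $2n$ spins as $\bigoplus_{m=0}^n\mathcal S_m$. In $\mathcal S_m$ the pairs $(1,1'),\dots,(m,m')$ are singlets and the next pair, if there is one, is a triplet. Let $\Pi_m$ project onto $\mathcal S_m$.

Process 2 removes the central singlets one at a time, so starting from $\mathcal S_m$ it can act at most $m$ times. The regular part of $T_{\rm res}$ is therefore $\bigoplus_m H_m\otimes1_{\mathcal S_m}$, where

$$H_m=\hat D+\hat K+\sqrt2\tau\,(C+C^\dagger)\quad\text{on}\quad\bigoplus_{k\le m}\Lambda^k\mathbb C^{n+1}\otimes\Lambda^k\mathbb C^n. \tag{7}$$

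The hats denote second quantization. The operator $C^\dagger$ creates one particle on site $1$ and one on site $1'$, and is set to zero at $k=m$.

### B. Dark States in Every Spin Sector

Let $\tilde D$ be $D$ with site 1 deleted. Denote its eigenvalues by $d_b$ and its orthonormal eigenvectors by $f_b$, for $b=1,\dots,n$. Extending $f_b$ by zero on site 1 gives

$$Df_b=d_bf_b+\alpha_b|1\rangle .$$

Here $\alpha_b\ne0$, because eigenvectors of a Jacobi matrix do not vanish at its ends.

Choose $K$ with eigenvalues $\kappa_b$ and eigenvectors $\eta_b$ such that

$$\kappa_b=-d_b,\qquad u_b:=\langle\eta_b|1'\rangle\neq0,\qquad (u_b/\alpha_b)^2\ \text{all distinct}. \tag{8}$$

The Lanczos construction gives a Jacobi matrix for any distinct $\kappa_b$ and any normalized nonzero $u_b$, depending smoothly on these data.

Let $B_b^\dagger$ create the pair $f_b\otimes\eta_b$, and set $X=\sum_b(u_b/\alpha_b)B_b^\dagger$. Before the truncation at $k=m$, the pair creation operators commute with one another. By Eq. (8),

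$$[\hat D+\hat K,X]=C^\dagger,\qquad CX^k|0\rangle=0.$$

The second identity holds because no $f_b$ occupies site 1. It follows that

$$z_m=\sum_{k=0}^m\frac{(-\sqrt2\tau X)^k}{k!}|0\rangle\qquad\text{satisfies}\qquad H_mz_m=0. \tag{9}$$

Indeed, $\hat D+\hat K$ acting on the $k$th term cancels $\sqrt2\tau C^\dagger$ acting on the preceding one. Every spin state thus has an exact zero mode. The virtual doublons interfere destructively at the barrier and cannot return through it.

Two further properties are needed.

*Isolation.* At $\tau=0$, a regular state with $k\geq1$ has an energy equal to a sum of $k$ eigenvalues of $D$ and $k$ eigenvalues of $K$. In the orthogonal complement, the fermion on site $n+1$ is frozen. The energy is then $D_{n+1,n+1}$ plus $k-1$ eigenvalues of the core block of $D$ and $k$ eigenvalues of $K$.

All these energies increase strictly with $D_{11}$, which does not enter Eq. (8). The only exceptions are the numbers $D_{n+1,n+1}-d_b$. By interlacing, these are nonzero if $D_{n+1,n+1}$ lies above the spectrum of the block on sites $2,\dots,n$. Such a choice is available because $n\geq2$.

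We make this choice and exclude finitely many values of $D_{11}$. For small $\tau$, the kernel of $T_{\rm res}$ is then exactly $\bigoplus_m z_m\otimes\mathcal S_m$.

*Independent control.* Vary the $\kappa_b$ at fixed $u_b$, and let $\omega_m$ be the eigenvalue of $H_m$ that continues Eq. (9). Put $p_b=2\tau^2u_b^2/\alpha_b^2$, and let $Q_k(p)$ be the elementary symmetric polynomials. Then $\|z_m\|^2=\sum_{k\le m}Q_k$, and the Hellmann–Feynman theorem gives

$$\frac{\partial\omega_m}{\partial\kappa_b}=\frac{p_b}{\|z_m\|^2}\sum_{k=1}^m\frac{\partial Q_k}{\partial p_b},\qquad m,b=1,\dots,n. \tag{10}$$

Multiply each row by $\|z_m\|^2$ and subtract consecutive rows. The determinant becomes $\pm\prod_bp_b\prod_{a<b}(p_a-p_b)$, which is nonzero by Eq. (8). Hence the matrix (10) is invertible for $\tau\neq0$.

### C. Exact Degeneracy at Finite Repulsion

Set $\kappa_b=-d_b+\xi_b/U$, and identify the kernel with the spin space through the normalized $z_m$. We apply degenerate perturbation theory in $1/U$ to the finite matrix (6) [12]. Up to a common constant, the levels issuing from the kernel are $U^{-1}$ times the eigenvalues of

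$$\mathcal H=\mathcal H_\tau+\sum_{m=1}^n\beta_m\Pi_m,\qquad \beta_m=\sum_b\frac{\partial\omega_m}{\partial\kappa_b}\,\xi_b, \tag{11}$$

with errors $o(1/U)$, uniformly for bounded $\xi$. Here $\mathcal H_\tau$ is the compression to the kernel of $-PT(1-P)(\mathcal N-n)^{-1}TP$. It is SU(2) invariant and smooth in $\tau$. By Eq. (10), the $\beta_m$ are free parameters.

At $\tau=0$ one has the usual superexchange,

$$\mathcal H_0=\text{const}+\sum_{\langle ij\rangle}4T_{ij}^2\big(\mathbf s_i\cdot\mathbf s_j-\tfrac14\big),$$

summed over the bonds inside the core and inside the right well. The highest eigenspace of $\mathcal H_0$ is $\mathcal F$. For small $\beta$ and $\tau$, each sector $(S,S^z=0)$ therefore has a simple eigenvalue $\mu_S(\beta,\tau)$ whose eigenvector is close to $\Phi_S$. At the origin all $\mu_S$ agree, and

$$\partial\mu_S/\partial\beta_m=\langle\Phi_S|\Pi_m|\Phi_S\rangle .$$

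This matrix is triangular with a positive diagonal:

- The entry vanishes for $S>n-m$, since $m$ singlets leave at most spin $n-m$.
- The entry is positive for $S=n-m$. To see this, take $m$ nested singlets with all other spins ↑. This vector lies in $\mathcal S_m$ and has spin $n-m$. It overlaps the vector of $\mathcal F$ whose left spins are all ↑ and whose right spins contain $m$ symmetrized ↓.

The map $\beta\mapsto(\mu_S-\mu_n)_{S=0}^{n-1}$ thus has an invertible Jacobian at the origin. By the implicit function theorem it has a nondegenerate zero $\beta(\tau)$ for small $\tau$, with $\beta(\tau)\to0$.

Fix such a $\tau\neq0$ and a small closed ball around the corresponding $\xi$. On this ball the map has Brouwer degree $\pm1$. Any continuous map uniformly close to it therefore also has a zero. This applies to $U(E_S-E_n)$ for large finite $U$. Appendix C shows that it also applies to the rescaled level differences of a continuum Hamiltonian (1).

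At such a zero $E_0=\dots=E_n$, so $\sum_Sa_S\Psi_S$ is an exact eigenvector. Its distance $d$ from $\Psi(0)$ is arbitrarily small if we first take $\tau$ small, then $U$ large, and then the continuum approximation accurate. Finally, $\|\Psi(t)-e^{-iE_nt}\Psi(0)\|\le2d$ for all $t$, so $M(t)\ge1-4d$. This proves Theorem 3. ∎

## V. Conclusions

Spin symmetry makes permanent separation depend on exact level crossings, and these crossings exist at finite repulsion. In symmetric double-wells, interband processes cancel the Anderson exchange and keep four fermions partly separated forever. In suitably shaped wells, the couplings of all orders can be canceled for any even $N\ge4$, without a magnetic gradient.

The effect requires tuning, as Section II C shows it must: one parameter in Theorem 2 and $n$ parameters in Theorem 3. A small residual level spread $\Delta E$ still leaves a lifetime of order at least $1/\Delta E$. Our estimates hold at fixed $N$ and do not give numerical barrier thresholds. Complete stabilization for every $N$ in mirror-symmetric wells is not settled here.

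## Appendix A: The exchange function

### 1. Decoupled wells

Let $\mathcal Q$ be the form domain of $H$. Let $\gamma$ restrict a wave function to the contact planes, so that the interaction energy is $g\|\gamma\Psi\|^2$. The map $\gamma$ is bounded on $\mathcal Q$, and $\mathcal Q$ embeds compactly in $L^2$.

As $\varepsilon\downarrow0$, the quadratic forms increase to that of the decoupled Hamiltonian $H^0(g)$. Monotone convergence and compactness give norm-resolvent convergence [12]. The resolvents at a large negative energy are analytic and uniformly bounded for $\operatorname{Re}g>0$. By Vitali's theorem, the convergence is locally uniform in $g$ and extends to $g$-derivatives.

**Lemma.** *If $H^0(g)\Psi=\mathcal E\Psi$ and $\gamma\Psi=0$, then $\Psi\in\mathcal F$.*

*Proof.* Such a $\Psi$ solves the free equation and vanishes on the boundary of every region in which the coordinates are ordered. With $p$ particles on the left, the lowest Dirichlet energy of that region is $\sum_{b<p}e_b+\sum_{b<2n-p}e_b$. This exceeds $\mathcal E$ unless $p=n$.

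For $p=n$, the function must be the product of the two ground-state Slater determinants and a constant spinor. Unique continuation extends this form to all orderings within the wells. Antisymmetry then makes the spinor symmetric in each well. ∎

The eigenvalue branches of $H^0(g)$ are analytic, with slopes $\|\gamma\Psi\|^2\geq0$. By the lemma, a branch orthogonal to $\mathcal F$ has positive slope wherever it equals $\mathcal E$. Only finitely many branches start below $\mathcal E$, so $\mathcal R$ is finite.

### 2. Second-order splitting

Let $h=-\frac12\partial^2+V_{\rm tr}$ on $x>0$, and let $\phi_b$ be its normalized Dirichlet eigenfunctions, with $\phi_b'(0)>0$. The odd orbitals of the double-well have energies $e_b$. The even ones obey $\phi(0)=\varepsilon\phi'(0^+)$. They have energies $e_b-2t_b$ and half-line profiles $\phi_b+2\varepsilon v_b+O(\varepsilon^2)$, where

$$t_b=\varepsilon\theta_b+O(\varepsilon^2),\quad \theta_b=\tfrac14\phi_b'(0)^2,\quad (h-e_b)v_b=-\theta_b\phi_b,\quad v_b(0)=\tfrac12\phi_b'(0). \tag{A1}$$

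Each Wannier orbital thus has a tail $\varepsilon v_b+O(\varepsilon^2)$ in the opposite well.

Write $\Phi^\varepsilon$ for a state of $\mathcal F$ built from the Wannier orbitals, and $\Phi$ for its limit. The $S=n$ state is a free Slater determinant and an exact eigenvector, with $E_n=\sum_{b<n}(2e_b-2t_b)$.

Let $A_b$ be the spin-summed hopping between the two Wannier orbitals of band $b$. As an identity of forms,

$$(H-E_n)\Phi^\varepsilon=\varepsilon\rho^\varepsilon,\qquad \rho^\varepsilon=g\gamma^\dagger y^\varepsilon-\sum_b\frac{t_b}{\varepsilon}A_b\Phi^\varepsilon,\qquad y^\varepsilon=\frac{\gamma\Phi^\varepsilon}{\varepsilon}.$$

Without the tails the contact amplitude vanishes, since each well is polarized. Hence $y^\varepsilon$ converges in $L^2$ to a limit $y$, obtained by replacing one orbital by its tail. Consequently

$$\rho^\varepsilon\to\rho=g\gamma^\dagger y-\sum_b\theta_bA_b\Phi$$

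in the dual of $\mathcal Q$. Both $y$ and $\rho$ belong to the sectors with $(n\pm1,n\mp1)$ particles in the two wells.

For $g\notin\mathcal R$, the level $\mathcal E$ is simple in each sector $(S,S^z=0)$. Write the nearby exact eigenvector as $\Phi_S^\varepsilon+\varepsilon\chi^\varepsilon$, with $\chi^\varepsilon\perp\Phi_S^\varepsilon$. Since $A_b\Phi_S^\varepsilon\perp\Phi_S^\varepsilon$, the eigenvalue equation gives

$$\frac{E_S-E_n}{\varepsilon^2}=g\|y^\varepsilon\|^2+\langle\rho^\varepsilon,\chi^\varepsilon\rangle,\qquad (H-E_S)\chi^\varepsilon=-\rho^\varepsilon+\frac{E_S-E_n}{\varepsilon}\Phi_S^\varepsilon. \tag{A2}$$

Test the second equation with $\chi^\varepsilon$. This bounds $\|\chi^\varepsilon\|_{\mathcal Q}^2$ and the barrier energy of $\chi^\varepsilon$ by a constant times $1+\|\chi^\varepsilon\|^2$.

The norms $\|\chi^\varepsilon\|$ stay bounded. Otherwise, normalization and compactness would produce an eigenvector of $H^0$ with energy $\mathcal E$ in the same sector, orthogonal to $\Phi_S$.

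Every weak limit point $\chi$ therefore vanishes at the barrier, is orthogonal to $\Phi_S$, and solves $(H^0-\mathcal E)\chi=-\rho$. So $\chi=-G\rho$, where $G=(H^0-\mathcal E)^{-1}$ on the sectors $(n\pm1,n\mp1)$. Equation (A2) yields

$$\lim_{\varepsilon\to0}\frac{E_S-E_n}{\varepsilon^2}=F(\Phi_S),\qquad F(\Phi)=g\|y\|^2-\langle\rho,G\rho\rangle. \tag{A3}$$

Regard $F$ as a Hermitian form on $\mathcal F$. Both $G$ and $\gamma$ commute with separate spin rotations of the two wells. The vectors $y$ and $\rho$ each transfer a single spin 1/2. Hence $F$ has tensor rank at most one under rotations of the left well.

Since $F$ is also invariant under global rotations, it is a combination of $1$ and $\mathbf S_L\cdot\mathbf S_R$. It vanishes at $S=n$, so

$$F=J(g)\big(\mathbf S_L\cdot\mathbf S_R-n^2/4\big),\qquad F(\Phi_S)=-\tfrac12J(g)(n-S)(n+S+1).$$

This defines the meromorphic function $J$ and proves part (a).

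### 3. Poles and zeros

Differentiating Eq. (A3) gives $dF/dg=\|y-\gamma G\rho\|^2\ge0$. Hence $J$ is nonincreasing. Near a singularity $\bar g\ge0$ of $G$,

$$F=-\frac1{g-\bar g}\sum_j\frac{|\langle\Lambda_j,\rho\rangle|^2}{\|\gamma\Lambda_j\|^2}+O(1), \tag{A4}$$

where the $\Lambda_j$ are the orthonormal branches crossing $\mathcal E$. The denominators are positive by the lemma. The terms cannot cancel, so $J$ has a simple pole with positive residue whenever some resonant state $\Lambda$ has $\langle\Lambda,\rho\rangle\ne0$.

Choose $\Phi$ with all left spins ↓ and all right spins ↑. At $\bar g=0$, the state $\Lambda=A_b\Phi$ is resonant, and $\langle\Lambda,\rho\rangle=-\theta_b\|\Lambda\|^2\neq0$.

At $\bar g=g_b$, take $\Lambda$ to be the left Slater determinant without orbital $b$, times the impurity ground state $\Xi(z;x_1,\dots,x_n)$ of the right well. Here $z$ is the coordinate of the ↓ fermion. Let $\Delta(x_1,\dots,x_n)$ be the ground-state Slater determinant. Up to a nonzero factor, $\langle\Lambda,\rho\rangle$ equals

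$$g\langle\gamma\Xi,\gamma(v_b\Delta)\rangle-\theta_b\langle\Xi,\phi_b\Delta\rangle=-\tfrac12v_b(0)\int\partial_z\Xi(0;\mathbf x)\,\Delta(\mathbf x)\,d\mathbf x. \tag{A5}$$

To obtain this equality, use Eq. (A1) to recognize the left side as the quadratic form of the single-well Hamiltonian minus $E_{\rm imp}$, evaluated on $\Xi$ and $v_b\Delta$. Green's formula and the eigenvalue equation for $\Xi$ then leave only the boundary term at $z=0$.

We now use the positivity argument of Lieb and Mattis [13]. On the connected region $0<x_1<\dots<x_n$, $z>0$, both $\Xi$ and $\Delta$ can be chosen positive. Hopf's boundary lemma gives $\partial_z\Xi(0;\mathbf x)>0$ there. So Eq. (A5) is nonzero and $g_b$ is a pole. The same positivity gives $\gamma\Xi\neq0$, and hence the strict increase of $E_{\rm imp}$ used in Section III.

As $J$ is meromorphic and nonconstant, its decrease is strict. This proves part (b).

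For part (c), take a small interval around $g_*$ that avoids $\mathcal R$. On it the $E_S$ are continuous and the eigenvectors converge uniformly. By Eq. (4), $E_S-E_{S-1}$ has opposite signs at the endpoints for small $\varepsilon$, so it has a zero. The other cosines in Eq. (3) have nonnegative time averages. ∎

## Appendix B: The four-fermion crossing

For the harmonic trap, $e_b=2b+\frac32$ and $\mathcal E=10$. Let $\sigma_0(g)$ and $\sigma_1(g)$ be the two lowest singlet energies of a pair in one well. They start at 3 and 5, while the lowest triplet has energy 5. The only branches of $H^0$ that start below $\mathcal E$ are

$$2\sigma_0,\qquad\sigma_0+5,\qquad\sigma_0+\sigma_1,\qquad E_{\rm imp}+\tfrac32.$$

Since $\sigma_0$ increases strictly to its impenetrable limit 5, the first two never reach $\mathcal E$. The last reaches it at $g_1$.

The third branch has total spin zero and occurs once in each spatial parity. It lies in the sector $(2,2)$, so it is not a pole of $J$. Hence $J$ has exactly one zero $g_*$ in $(0,g_1)$.

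Take a small interval $[g_-,g_+]$ around $g_*$ that contains no point of $\mathcal R$, except possibly $g_*$. For small $\varepsilon$, Eq. (4) gives $E_1>E_0$ at $g_-$ and $E_1<E_0$ at $g_+$.

At fixed $\varepsilon$, the Gaussian in Eq. (5) converges to $\delta(x)/\varepsilon$ in form norm as $w\to0$. Thus these inequalities, and the convergence statements of Appendix A 1, persist for small $w$. If $g_*\notin\mathcal R$, the intermediate value theorem completes the proof.

It remains to treat the coincidence $\sigma_0(g_*)+\sigma_1(g_*)=\mathcal E$. The levels $E_1$ and $E_2$ are still isolated in their spin sectors. The singlet sector with the parity of $\Phi_0$ contains exactly two levels near $\mathcal E$.

Project $\Phi_0$ and the resonant state onto the spectral subspace of these two levels, and orthonormalize. In this basis $H-E_1$ is a real symmetric $2\times2$ matrix $W(g)$. It converges to $\mathrm{diag}(0,\sigma_0+\sigma_1-\mathcal E)$, together with its first derivative. After shrinking the interval, we therefore have

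$$W_{22}'\ge c>0,\qquad\max|W_{11}'|\to0.$$

The endpoint inequalities make $W$ negative definite at $g_-$ and positive definite at $g_+$. Let $g'$ be a zero of $W_{11}$ and $g''$ the zero of $W_{22}$. Suppose $g'\ge g''$; the other case is symmetric.

Since $\det W(g')\le0<\det W(g_+)$, the determinant vanishes at some $g\ge g'$. If $g=g''$, the whole matrix vanishes and the first basis vector lies in its kernel. Otherwise the kernel is spanned by $(1,-W_{12}/W_{22})$, and

$$\frac{W_{12}^2}{W_{22}^2}=\frac{W_{11}}{W_{22}}\le\frac{\max|W_{11}'|\,(g-g')}{c\,(g-g'')}\le\frac{\max|W_{11}'|}{c}\longrightarrow0.$$

In either case there is a singlet eigenvector close to $\Phi_0$ with energy exactly $E_1$. Equation (3) applies and proves Theorem 2. ∎

## Appendix C: Continuum realization of the chain

Divide an interval with hard outer walls into $2n+1$ unit cells. Give cell $j$ the constant potential $\lambda\zeta_j$. At the point $x_j$ between cells $j$ and $j+1$, place the barrier $\delta(x-x_j)/(\lambda\nu_j)$ with $\nu_j>0$. Set $g=2\lambda U/3$.

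As $\lambda\to0$, the lowest $2n+1$ orbitals have energies tending to $\pi^2/2$ and are separated from the rest by a gap of order one. In cell $j$ such an orbital $\psi$ approaches $q_j\sqrt2\,|\sin\pi x|$. The barrier condition gives

$$\psi(x_j)=\frac{\pi}{\sqrt2}\lambda\nu_j(q_j+q_{j+1})+O(\lambda^2).$$

Green's formula on cell $j$ then yields

$$\frac{E-\pi^2/2}{\lambda}\,q_j=\zeta_jq_j-\frac{\pi^2}{2}\big[\nu_{j-1}(q_{j-1}+q_j)+\nu_j(q_j+q_{j+1})\big]+O(\lambda),$$

with $\nu=0$ at the outer walls. The $\nu_j$ produce any hopping magnitudes, and the $\zeta_j$ produce any site energies. The signs of the hoppings on an open chain can be changed by a gauge transformation.

The interaction is an $O(\lambda)$ form perturbation. At first order it gives the on-site energy $g\int_0^14\sin^4(\pi x)\,dx=\lambda U$, and its coupling to higher orbitals contributes $O(\lambda^2)$. On the lowest cluster of levels, $(H-N\pi^2/2)/\lambda$ therefore converges to $H_{\rm lat}$.

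This convergence is uniform on the ball of Section IV C, as is that of the eigenvectors that are simple within their spin sectors. The degree argument thus gives an exact degeneracy at small $\lambda>0$. The same argument allows all δ barriers to be replaced afterwards by sufficiently narrow Gaussians.

Finally, close the central barrier. As $\lambda\to0$, the lowest $n$ right orbitals span the right cells. The lowest $n$ left orbitals span the core up to $O(1/U)$, because site $n+1$ lies higher by $U+O(1)$. The continuum initial state therefore approaches the lattice one, as required.
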